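# Sharp thresholds for confinement by a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer both open questions of Colin de Verdière and Truc on purely magnetic confinement. The optimal constant $C$ for which $|B|\ge C\operatorname{dist}(x,\partial\Omega)^{-2}$ forces the magnetic Laplacian to have a unique self-adjoint extension is $1$, in every dimension. The value $\sqrt3/2$ known for radial fields does not extend to general fields. For classical particles, no lower bound on the field confines almost all trajectories. We also prove that the sharp constant for the planar Pauli operator is $3/2$, without symmetry assumptions or upper bounds, and we obtain necessary and sufficient integral tests at both thresholds. The main tool shows that thin solenoids with almost integer flux can imitate any smooth nonnegative electric potential, on any planar open set and for all self-adjoint extensions at once.

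## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and let $d(x)=\operatorname{dist}(x,\partial\Omega)$. For $A\in C^\infty(\Omega;\mathbb R^n)$ put
$$\nabla_A=\nabla-iA,\qquad H_A=-\nabla_A\cdot\nabla_A .$$
As operators in $L^2(\Omega)$, differential expressions always mean their closures from $C_c^\infty(\Omega)$. We call $A$ **confining** if $H_A$ is self-adjoint, so that no boundary condition is needed. In the plane the field is $B=\operatorname{curl}A$, and the Pauli operator is $P_A=(H_A-B)\oplus(H_A+B)$.

De Oliveira and Monteiro [11] parametrized all self-adjoint extensions of $H_A$ for bounded Lipschitz potentials on quasi-convex domains. They also showed that changing fluxes by multiples of $2\pi$ only permutes these extensions, up to a gauge transformation. We determine how strong the field must be to force the family of extensions to collapse to a single operator. The answer depends on how the whole family reacts to fluxes slightly smaller than $2\pi$.

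### Previous results

Colin de Verdière and Truc [3] proved that $A$ is confining in the following cases. We state their results for bounded Lipschitz domains.

- $n=2$ and $|B|\ge d^{-2}$ near $\partial\Omega$.
- $n\ge3$, $|B|_{\rm sp}\ge Cd^{-2}$ near $\partial\Omega$ with $C>1$, and the direction $B/|B|_{\rm sp}$ extends continuously to $\partial\Omega$. Here $|B|_{\rm sp}$ is half the trace norm of the 2-form $B=\mathrm dA$.

They gave counterexamples for $C<\sqrt3/2$ and posed two problems.

1. What is the optimal constant $C\in[\sqrt3/2,1]$?
2. In a confining field, do almost all classical trajectories avoid the boundary?

G. Nenciu and I. Nenciu [7] proved that the optimal constant is $\sqrt3/2$ for radial fields on the disc and mild perturbations of them. For the Pauli operator they proved self-adjointness for radial fields satisfying two-sided bounds, and showed that no constant below $3/2$ can suffice. With Obermeyer [8], they found the sharp constant $1/2$ for the Dirac operator.

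On the second problem, Martins [5] and Nguyen Duc, Raymond and Vũ Ngọc [9] proved classical confinement under additional structural assumptions on the field. The paper [9] also shows that blow-up of the field alone does not confine every trajectory.

### New results

**Theorem 1 (the optimal constant is 1).** Let $0<c<1$.

(a) On every bounded Lipschitz domain $\Omega\subset\mathbb R^2$ there is a smooth $A$ with $B\ge c\,d^{-2}$ such that $H_A$ has infinite deficiency indices.

(b) For every $n\ge3$ there are a smooth bounded domain in $\mathbb R^n$ and a smooth $A$ such that $|B|_{\rm sp}\ge c\,d^{-2}$, the direction of $B$ is smooth up to the boundary, and $H_A$ has infinite deficiency indices.

(c) On a solid torus in $\mathbb R^3$ there is a smooth non-confining $A$ such that $|B|_{\rm sp}\ge d^{-2}$ near the boundary and the direction of $B$ extends continuously to the boundary.

Thus the optimal constant is $1$ in every dimension. It is attained for $n=2$ and not attained for $n=3$. We do not decide attainment for $n\ge4$.

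Call a smooth function $b:(0,1]\to(0,\infty)$ a **profile** if $t^2b(t)$ is bounded, and put
$$I(t)=\int_t^1 s\,b(s)\,ds .$$

**Theorem 2 (exact tests).** Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain and $b$ a profile. Let $\mathcal A_b$ be the set of smooth $A$ with $B\ge b(d)$ near $\partial\Omega$.

(a) Suppose $\int_0^1(t^2b-1)^2\,dt/t<\infty$. Then $H_A$ is self-adjoint for every $A\in\mathcal A_b$ if and only if $\int_0^1e^{I(t)}dt=\infty$.

(b) Suppose $t^2b\ge1$. Then $P_A$ is self-adjoint for every $A\in\mathcal A_b$ if and only if $\int_0^1t^2e^{2I(t)}dt=\infty$.

(c) On an arbitrary bounded open set in $\mathbb R^2$, the bound $B\ge2d^{-2}$ near the boundary makes $P_A$ self-adjoint.

For example, write $\ell=\log(1/d)$. On a smooth domain:

- $B\ge d^{-2}(1-\gamma/\ell)$ forces $H_A$ to be self-adjoint exactly when $\gamma\le1$;
- $B\ge d^{-2}(\frac32-\gamma/\ell)$ forces $P_A$ to be self-adjoint exactly when $\gamma\le\frac12$.

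Sufficiency in (a) follows the method of [6]. The main new assertions in Theorem 2 are necessity in (a) and sufficiency in (b) and (c).

**Theorem 3 (no classical threshold).** Let $\Omega\subset\mathbb R^2$ be bounded and open, let $b:\Omega\to\mathbb R$ be continuous, and let $R,\varepsilon>0$. There is a smooth field $B\ge b$ with the following property. For all initial data in $\Omega\times\{|v|\le R\}$ outside a set of measure less than $\varepsilon$, the solution of
$$\dot x=v,\qquad \dot v_1=Bv_2,\qquad \dot v_2=-Bv_1$$
reaches $\partial\Omega$ in finite time.

Taking $b=2d^{-2}$ gives a field that confines quantum particles with or without spin, but lets classical particles escape. The answer to the second problem is therefore no.

For closed operators $T,T'$, let $\operatorname{gap}(T,T')$ be the norm of the difference of the orthogonal projections onto their graphs. Our main tool is the following characterization.

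**Theorem 4 (limits of purely magnetic operators).** Let $\Omega\subset\mathbb R^2$ be any open set and let $b\ge0$ be continuous on $\Omega$. Let $L=H_a+V$, with $a,V$ smooth and real. The following are equivalent.

(i) $V\ge0$ and $\operatorname{curl}a+V\ge b$.

(ii) For every $\varepsilon>0$ there are a smooth $A$ with $\operatorname{curl}A\ge b$ and a measurable $U:\Omega\to S^1$ such that $\operatorname{gap}(U^{-1}H_AU,L)<\varepsilon$.

If $\varepsilon$ in (ii) is small, $L$ and $H_A$ have the same deficiency indices. Moreover, there is a bijection $\widetilde L\mapsto\widetilde H$ between their self-adjoint extensions such that
$$\|U^{-1}(\widetilde H+i)^{-1}U-(\widetilde L+i)^{-1}\|\le C\varepsilon ,$$
with an absolute constant $C$.

This explains the constant $1$. A field bounded below by $c\,d^{-2}$ can imitate a field $\beta d^{-2}$ together with an electric potential $(c-\beta)d^{-2}$. Separation of variables then gives the effective potential $(\beta^2+c-\beta)d^{-2}$. At $\beta=1/2$, its coefficient is below the limit-point value $3/4$ exactly when $c<1$.

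## 2. Preliminaries

Unmarked norms are $L^2$ norms. Write $\nabla^\perp=(-\partial_2,\partial_1)$, so that $\operatorname{curl}\nabla^\perp w=\Delta w$. With $\nabla_A=(D_1,D_2)$, put $Q=Q_A=D_1+iD_2$. Its formal adjoint is $Q^\dagger=-(D_1-iD_2)$. Direct computation gives
$$Q^\dagger Q=H_A-B,\qquad QQ^\dagger=H_A+B, \tag{1}$$
and, for smooth real $w$,
$$Q^\dagger_{A+\nabla^\perp w}(e^wv)=e^wQ_A^\dagger v. \tag{2}$$

Suppose $(H_A+\kappa B+\lambda)u=0$, with $\kappa,\lambda$ real. Then $u$ is smooth. Testing the equation with $f^2u$, where $f$ is real, Lipschitz and compactly supported, gives the Agmon identity
$$\|Q(fu)\|^2+\int\big((1+\kappa)B+\lambda\big)f^2|u|^2=\int|\nabla f|^2|u|^2 . \tag{3}$$

The adjoints of our operators are the maximal operators, defined by distributions. If $T$ is symmetric and $T+\lambda$ has a positive lower bound, both deficiency indices of $T$ equal $\dim\ker(T^*+\lambda)$.

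## 3. Proof of Theorem 4

The construction uses the Aharonov–Casher factor [1]. The appearance of a potential in the limit is analogous to the "strange term" in perforated domains [2]. It also agrees with the principle, familiar from anyon physics, that a small flux acts as a weak repulsive contact interaction.

### Two lemmas

The first lemma gives the last assertion of the theorem.

**Lemma 5.** Let $T,T'$ be closed, densely defined symmetric operators with gap $\varepsilon<1/8$. They have the same deficiency indices. Their self-adjoint extensions correspond bijectively, with resolvents at $-i$ differing by at most $C\varepsilon$.

*Proof.* Let $J(f,g)=(g,-f)$, and let $G$ be the graph of $T$. Then $G\perp JG$, and the graph of $T^*$ is $(JG)^\perp$. The deficiency indices are the dimensions of the $\pm i$ eigenspaces of $J$ in $(G\oplus JG)^\perp$. The graphs of self-adjoint extensions are the closed subspaces $M\supset G$ with $JM=M^\perp$.

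Let $\Pi_1,\Pi_2,\Pi_3$ project onto $G$, $JG$, $(G\oplus JG)^\perp$, and define $\Pi_k'$ likewise for $T'$. The operator $S=\sum_k\Pi_k'\Pi_k$ commutes with $J$ and satisfies
$$S\Pi_k=\Pi_k'S,\qquad \|S-1\|\le4\varepsilon .$$
Hence the unitary $W=S(S^*S)^{-1/2}$ commutes with $J$, intertwines $\Pi_k$ with $\Pi_k'$, and satisfies $\|W-1\|\le C\varepsilon$. So the indices agree, and $M\mapsto WM$ is the required bijection.

Finally, for self-adjoint $X$, the resolvent $(X+i)^{-1}=(X-i)(1+X^2)^{-1}$ is a fixed linear combination of matrix entries of the graph projection. This gives the resolvent bound. ∎

**Lemma 6.** Let $K\subset O\Subset\Omega$, with $K$ compact and $O$ open, and let $1<p\le2$. There is a constant $C$, **independent of $A$**, with the following property. For $f\in L^p$ and a vector field $G\in L^2$, both supported in $K$, there is $w$ compactly supported in $O$ such that
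$$\|w\|+\|H_Aw-f-\nabla_A\cdot G\|\le C(\|f\|_p+\|G\|).$$

*Proof.* Equip $H_0^1(O)$ with the norm $(\|\nabla_Ah\|^2+\|h\|^2)^{1/2}$. By the diamagnetic inequality $|\nabla|h||\le|\nabla_Ah|$ and the Sobolev inequality, this norm controls $\|h\|_{p'}$ uniformly in $A$. The Riesz theorem gives $w_0\in H_0^1(O)$, of norm at most $C(\|f\|_p+\|G\|)$, such that
$$(H_A+1)w_0=f+\nabla_A\cdot G\quad\text{in }O.$$
Take $\zeta\in C_c^\infty(O)$ equal to $1$ near $K$, and put $w=\zeta w_0$. Then
$$H_Aw-f-\nabla_A\cdot G=-(\zeta+\Delta\zeta)w_0-2\nabla\zeta\cdot\nabla_Aw_0 ,$$
and the bound follows. ∎

### (i) implies (ii)

For $u\in\operatorname{Dom}L^*$, write $\|u\|_L=\|u\|+\|Lu\|$. Interior $H^2$ regularity gives, for compact $K\subset\Omega$,
$$\|u\|_{L^\infty(K)}+\|\nabla_au\|_{L^6(K)}\le C_K\|u\|_L . \tag{4}$$

**Step 1: point fluxes.** Take a locally finite cover of $\Omega$ by discs $O_k\Subset\Omega$, $k\ge1$. Write $V+\varepsilon=\sum_kV_k$ with $0\le V_k\in C_c^\infty(O_k)$. Choose $\zeta_k\in C_c^\infty(O_k;[0,1])$ equal to $1$ near $\operatorname{supp}V_k$.

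For each $k$, cut the plane into small squares. In each square where $V_k\,dx$ has positive mass, move that mass to one point of $\operatorname{supp}V_k$ in the square. Call the resulting measure $\mu_k$. We choose all these points distinct, including for different $k$. With $N=(2\pi)^{-1}\log|\cdot|$, put
$$\varphi_k=\zeta_k\,N*(\mu_k-V_k).$$
Then $\Delta\varphi_k=\mu_k-V_k+e_k$, with $e_k\in C_c^\infty(O_k)$. As the mesh tends to zero:

- $e_k\to0$ uniformly, since $\nabla\zeta_k$ vanishes near $\operatorname{supp}V_k$.
- $\varphi_k\to0$ in $W^{1,3/2}$, since $N\in W^{1,3/2}_{\rm loc}$ and translation is continuous in that space.
- $\limsup(\sup\varphi_k)\le0$. Indeed, with $N_l=\max(N,-l)$ we have $N*\mu_k\le N_l*\mu_k$. The right side tends to $N_l*V_k$ locally uniformly, and $N_l*V_k\to N*V_k$ uniformly as $l\to\infty$.

Choose the meshes so that $|e_k|\le2^{-k}\varepsilon$, $\varphi_k\le2^{-k}$, and all atoms have mass below $2\pi$. One further smallness condition is imposed in Step 4. The locally finite sum $\varphi=\sum_k\varphi_k$ satisfies $\varphi\le1$ and
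$$\Delta\varphi=\sum_j2\pi\alpha_j\delta_{z_j}-V-s,\qquad 0<\alpha_j<1,\quad 0\le s\le2\varepsilon . \tag{5}$$
Here $s$ is smooth and the points $z_j$ do not accumulate in $\Omega$.

**Step 2: smooth positive solenoids.** Choose a locally finite family of disjoint discs $D(z_j,2R_j)\Subset\Omega$. The radii $r_j<R_j/2$ will be fixed in Step 4. By the Weierstrass theorem there is a holomorphic $F$ on $\Omega$ whose zeros are exactly the $z_j$, all simple. Put $U=F/|F|$.

Let $\beta$ be a smooth radial probability density supported in the unit disc. The function $\Lambda=\beta*\log|\cdot|-\log|\cdot|$ vanishes outside that disc. Define
$$\Phi=\log|F|-\varphi+\sum_j(1-\alpha_j)\Lambda\Big(\frac{x-z_j}{r_j}\Big),\qquad A=a+\nabla^\perp\Phi .$$
The logarithmic singularities cancel, so $A$ is smooth. By (5),
$$\operatorname{curl}A=\operatorname{curl}a+V+s+\sum_j\frac{2\pi(1-\alpha_j)}{r_j^2}\,\beta\Big(\frac{x-z_j}{r_j}\Big)\ge b .$$

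**Step 3: transplanting functions.** For $u\in\operatorname{Dom}L^*$, put $\hat u=Ue^\varphi u$. Let $Y_k=\nabla\varphi_k+i\nabla^\perp\varphi_k$ and $Y=\sum_kY_k$. Since $\nabla U=iU\nabla^\perp\log|F|$, outside the discs $\overline D(z_j,r_j)$ we have
$$\nabla_A\hat u=Ue^\varphi(\nabla_a+Y)u .$$
There $Y\cdot Y=0$ (bilinear product) and $\operatorname{div}Y=-V-s$. Hence, outside these discs,
$$H_A\hat u=Ue^\varphi\big(Lu+su-2Y\cdot\nabla_au\big). \tag{6}$$

Fix $\chi_0\in C_c^\infty(D(0,2);[0,1])$ equal to $1$ near $\overline D(0,1)$. Put $\chi_j=\chi_0((x-z_j)/r_j)$ and $\chi=1-\sum_j\chi_j$. The function $m=(e^\varphi-1)/\varphi$, taken to be $1$ where $\varphi=0$, lies in $[0,2]$, and
$$\chi e^\varphi-1=\sum_km\varphi_k-\sum_j\chi_je^\varphi . \tag{7}$$
We also have
$$H_A(\chi\hat u)=\chi H_A\hat u-2\nabla_A\cdot(\hat u\nabla\chi)+\hat u\Delta\chi .$$
Combining this with (6) and (7) gives
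$$H_A(\chi\hat u)=ULu+s\chi\hat u+\sum_kf_k+\sum_j(g_j+\nabla_A\cdot G_j), \tag{8}$$
where
$$f_k=U\big(m\varphi_kLu-2\chi e^\varphi Y_k\cdot\nabla_au\big),$$
$$g_j=-Ue^\varphi(\chi_jLu+u\Delta\chi_j),\qquad G_j=2\hat u\nabla\chi_j .$$

**Step 4: removing the errors.** Hölder's inequality, the embedding $W^{1,3/2}\subset L^3$, and (4) give
$$\|f_k\|_{6/5}+\|\varphi_ku\|\le C_k\|\varphi_k\|_{W^{1,3/2}}\|u\|_L .$$
The constant $C_k$ depends on neither the meshes nor the radii. Apply Lemma 6 with $K=\operatorname{supp}\zeta_k$ and $O=O_k$. If the $k$-th mesh is fine enough, then for every $u$ there is $w_k$, compactly supported in $O_k$, with
$$\|\varphi_ku\|+\|w_k\|+\|H_Aw_k-f_k\|\le2^{-k}\varepsilon\|u\|_L .$$
Fix the meshes accordingly. This fixes $\varphi$.

On $D(z_j,R_j)$ we now have $e^\varphi\le C_j|x-z_j|^{\alpha_j}$. Choose $1<p_j<2/(2-\alpha_j)$. By (4),
$$\|\chi_ju\|+\|g_j\|_{p_j}+\|G_j\|\le C_j\Big(r_j+r_j^{2/p_j-1}+r_j^{\alpha_j-2+2/p_j}+r_j^{\alpha_j}\Big)\|u\|_L .$$
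All four exponents are positive. Apply Lemma 6 with $K=\overline D(z_j,R_j)$ and $O=D(z_j,2R_j)$. If $r_j$ is small enough, then for every $u$ there is $w_j'$, compactly supported in this disc, with
$$\|\chi_ju\|+\|w_j'\|+\|H_Aw_j'-g_j-\nabla_A\cdot G_j\|\le2^{-j}\varepsilon\|u\|_L .$$
Fix the radii accordingly. These choices are not circular, because the constants in Lemma 6 do not depend on $A$.

**Step 5: the gap.** Put $u'=\chi\hat u-\sum_kw_k-\sum_jw_j'$. By (7) and (8), $u'\in\operatorname{Dom}H_A^*$ and
$$\|u'-Uu\|+\|H_Au'-ULu\|\le C\varepsilon\|u\|_L , \tag{9}$$
with an absolute constant $C$.

If $u\in C_c^\infty(\Omega)$, only finitely many corrections are nonzero. Then $u'$ has compact support and lies in $H^2$, so $u'\in\operatorname{Dom}H_A$.

Let $\Pi,\Pi'$ be the graph projections of $L$ and $U^{-1}H_AU$. Applying (9) to $u\in C_c^\infty(\Omega)$ gives $\|(1-\Pi')\Pi\|\le C\varepsilon$. The graph projections of the adjoints are $J(1-\Pi)J^{-1}$ and $J(1-\Pi')J^{-1}$. So applying (9) to all $u\in\operatorname{Dom}L^*$ gives $\|\Pi'(1-\Pi)\|\le C\varepsilon$. Since
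$$\Pi'-\Pi=\Pi'(1-\Pi)-(1-\Pi')\Pi ,$$
assertion (ii) follows.

### (ii) implies (i)

Take $A_\nu,U_\nu$ with gap tending to zero. For $f\in C_c^\infty(\Omega)$ there are $f_\nu\in C_c^\infty(\Omega)$ with
$$U_\nu^{-1}f_\nu\to f,\qquad U_\nu^{-1}H_{A_\nu}f_\nu\to Lf .$$
Thus $\|\nabla_{A_\nu}f_\nu\|^2\to\langle Lf,f\rangle$. Along a subsequence, $U_\nu^{-1}\nabla_{A_\nu}f_\nu$ converges weakly to some $G$.

Approximate $g\in C_c^\infty(\Omega)$ by $g_\nu$ in the same way. For real $\zeta\in C_c^\infty(\Omega)$,
$$\int\zeta\big(\bar g_\nu H_{A_\nu}f_\nu-\overline{H_{A_\nu}g_\nu}\,f_\nu\big)=\int\bar g_\nu\big(2\nabla\zeta\cdot\nabla_{A_\nu}f_\nu+f_\nu\Delta\zeta\big).$$
Pass to the limit and compare with the same identity for $L$. This gives $\int\bar g\,\nabla\zeta\cdot(G-\nabla_af)=0$ for all $g,\zeta$, so $G=\nabla_af$.

Weak lower semicontinuity now gives $\langle Lf,f\rangle\ge\|\nabla_af\|^2$, and hence $V\ge0$. Together with (1) and Fatou's lemma, it also gives
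$$\langle Lf,f\rangle\ge\|Q_af\|^2+\int b|f|^2 .$$
By (1), this says that $\operatorname{curl}a+V\ge b$. ∎

## 4. The magnetic Laplacian

Theorem 4 reduces the construction of non-confining fields to potential theory.

**Proposition 7.** Let $\Omega\subset\mathbb R^2$ be bounded and open. Suppose $\psi\in C^\infty(\Omega)$ is subharmonic and $\int_\Omega e^\psi<\infty$. Then there is a smooth $A$ with $\operatorname{curl}A\ge\Delta\psi$ such that $H_A$ has infinite deficiency indices.

*Proof.* After adding $|x|^2$ to $\psi$, we may assume $\Delta\psi\ge4$. Put
$$a=\tfrac12\nabla^\perp\psi,\qquad V=\tfrac12\Delta\psi .$$
Then $\operatorname{curl}a+V=\Delta\psi$ and $L=H_a+V=Q_aQ_a^\dagger\ge2$. By (2), $Q_a^\dagger$ annihilates the linearly independent $L^2$ functions $e^{\psi/2}\bar z^k$, $k\ge0$. So $L$ has infinite deficiency indices. Apply Theorem 4 with $b=\Delta\psi$. ∎

On the unit disc, the choice $\psi=-c\log(1-|z|^2)$ already settles the planar problem, since
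$$\Delta\psi=\frac{4c}{(1-|z|^2)^2}\ge\frac c{d^2}$$
and $e^\psi$ is integrable for $c<1$.

### Proof of Theorem 1(a)

We need a smooth $\psi$ with $\Delta\psi\ge c\,d^{-2}$ and $\int e^\psi<\infty$.

First let $\Omega$ be the interior of a chord-arc Jordan curve, and let $\phi:\mathbb D\to\Omega$ be conformal. It is classical that $g=\log\phi'$ belongs to BMOA, and hence to the Hardy space $H^2(\mathbb D)$ [12, Chapter 7]. With $t=t(z)=1-|z|$, this gives
$$\int_{\mathbb D}t\,|g'|^2<\infty . \tag{10}$$
Put $m(z)=t|\phi'(z)|/d(\phi(z))$. Koebe's theorem gives $m\le4$. Fix $c'\in(c,1)$ and let $E=\{cm^2\ge c'\}$. We claim that
$$\int_Et^{-1}<\infty . \tag{11}$$

Choose $\theta<1$ close to $1$ and $\delta>0$ small, so that $c<c'\theta^2(2-e^\delta)^2$. Suppose $|g'|\le\delta/t(z)$ on $\overline D(z,\theta t(z))$. On that disc $|\phi'/\phi'(z)-1|\le e^\delta-1$, so
$$|\phi(\zeta)-\phi(z)|\ge(2-e^\delta)|\phi'(z)|\,|\zeta-z| .$$
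It follows that $d(\phi(z))\ge(2-e^\delta)\theta t(z)|\phi'(z)|$, and therefore $z\notin E$.

So for $z\in E$, the bound $|g'|\le\delta/t(z)$ fails somewhere on that disc. With $\theta'=(1+\theta)/2$, the sub-mean-value inequality gives
$$\int_{D(z,\theta't(z))}|g'|^2\ge\frac\pi4\,\delta^2(1-\theta)^2 .$$
Divide by $t(z)$ and integrate over $E$. For fixed $\zeta$, the points $z$ with $|z-\zeta|<\theta't(z)$ satisfy $t(z)\asymp t(\zeta)$ and fill an area $O(t(\zeta)^2)$. Fubini's theorem and (10) now prove (11).

By (11), there is a smooth $W\ge0$ on $\mathbb D$ with $W\ge16t^{-2}$ on $E$ and $\int tW<\infty$. Its Green potential gives a smooth $\Psi_1\le0$ with $\Delta\Psi_1=W$. Put $\Psi=-c'\log(1-|z|^2)+\Psi_1$. Then $\int e^\Psi<\infty$ and
$$\Delta\Psi\ge c't^{-2}+W\ge c\,m^2t^{-2}.$$
Hence $\psi=(\Psi-2\log|\phi'|)\circ\phi^{-1}$ has the required properties.

A general bounded Lipschitz domain is bounded by finitely many disjoint chord-arc Jordan curves $\Gamma$. For each $\Gamma$, choose a Möbius map $T$ taking the side of $\Gamma$ that contains $\Omega$ onto a bounded chord-arc domain $\Omega'$. As $x\to\Gamma$,
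$$\frac{\operatorname{dist}(Tx,\partial\Omega')}{|T'(x)|\,d(x)}\to1 .$$
Apply the first case to $\Omega'$ with a constant in $(c,1)$, and compose with $T$. The resulting function $\psi_\Gamma$ is subharmonic on $\Omega$ and bounded away from $\Gamma$. It satisfies $\int e^{\psi_\Gamma}<\infty$, and $\Delta\psi_\Gamma\ge c\,d^{-2}$ near $\Gamma$. Take $\psi=\sum_\Gamma\psi_\Gamma+K|x|^2$ with $K$ large. ∎

### Proof of Theorem 2(a)

Fix $\tau\in C^\infty(\overline\Omega)$ with $0<\tau<1/2$ in $\Omega$ and $\tau=d$ near $\partial\Omega$. For a profile $b$, put
$$h(t)=\int_t^1(s-t)b(s)\,ds .$$
Then $h''=b$, $h'=O(1/t)$ and $h=I+O(1)$. Define
$$\psi=h(\tau)-\sqrt\tau+K|x|^2 . \tag{12}$$
Near the boundary,
$$\Delta\psi=b(d)+\tfrac14d^{-3/2}+O(d^{-1})+4K\ge b(d).$$
For large $K$ we also have $\Delta\psi\ge1$ throughout $\Omega$. Moreover $\psi=I(\tau)+O(1)$.

If $\int_0^1e^I<\infty$, then $\int_\Omega e^\psi<\infty$. Proposition 7 gives a non-confining $A\in\mathcal A_b$.

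Now suppose $\int_0^1e^I=\infty$, and let $A\in\mathcal A_b$. Put $F(t)=\exp(-\int_t^1\sqrt b)$. We have
$$2\sqrt b=tb+\frac1t-\frac{(t\sqrt b-1)^2}{t},\qquad |t\sqrt b-1|\le|t^2b-1| .$$
The hypothesis on $b$ therefore gives $F^2\asymp te^{-I}$.

The decreasing function $q=\min(e^I,1/t)$ is not integrable at $0$. Indeed, either $q=e^I$ near $0$, or $\int_0^tq\ge tq(t)=1$ for arbitrarily small $t$. Also $F^2q^2$ and $F^2q\sqrt b$ are bounded.

Let $\chi_\delta(t)=(1-\int_t^\delta q)_+$ for $t<\delta$, and $\chi_\delta=1$ otherwise. Then $f=(F\chi_\delta)(\tau)$ is Lipschitz with compact support. In a fixed neighbourhood of the boundary,
$$|\nabla f|^2-b(d)f^2=F^2\big(\chi_\delta'^2+2\sqrt b\,\chi_\delta\chi_\delta'\big)\le C\,\mathbf 1_{\{d<\delta\}} .$$
Elsewhere $|\nabla f|^2\le Cf^2$ for small $\delta$. So if $\lambda$ is large and $u\in L^2$ solves $(H_A+\lambda)u=0$, identity (3) gives
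$$\int f^2|u|^2\le C\int_{d<\delta}|u|^2 .$$
Letting $\delta\to0$ gives $u=0$. ∎

### Proof of Theorem 1(b) and (c)

Let $D$ be the disc with centre $(0,2)$ and radius $1$. For $(x_1,y)\in\mathbb R\times\mathbb R^{n-1}$, put $r=|y|$ and $p(x_1,y)=(x_1,r)$. The domain $\Omega=p^{-1}(D)$ is smooth and bounded, and $d_\Omega=d_D\circ p$.

Let $A_0$ be a potential on $D$ with field $B_0$, and let $A=p^*A_0$. Then
$$B=(B_0\circ p)\,\mathrm dx_1\wedge\mathrm dr,\qquad |B|_{\rm sp}=|B_0|\circ p .$$
The map $f\mapsto r^{-(n-2)/2}f\circ p$ is a constant multiple of an $L^2$ isometry. It intertwines the differential expressions
$$H_{A_0}+\frac{(n-2)(n-4)}{4r^2}\qquad\text{and}\qquad H_A .$$
The added potential is bounded. Hence the deficiency indices of $H_A$ are at least those of $H_{A_0}$, and (b) follows from (a).

For (c), take $n=3$ and write $\ell=\log(1/t)$. By Theorem 2(a), choose a non-confining $A_0$ with $t^2B_0\ge1-2/\ell$ for small $t=d$. Then $A$ is non-confining.

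Let $\vartheta$ be the angle around the $x_1$-axis, and let $\alpha$ be the polar angle in $D$ about its centre. Put
$$A'=g(d)\,\mathrm d\vartheta+k(d)\,\mathrm d\alpha .$$
Here $g,k$ are smooth, vanish for $t\ge1/2$, and for small $t$ satisfy
$$g'(t)=\frac{9\sin(1/t)}{t^2\sqrt\ell},\qquad k'(t)=-\frac{2(1-t)\cos(2/t)}{t^2\ell}.$$
Both functions are bounded, by the substitution $s=1/t$ and Dirichlet's test. So $A'$ and $\operatorname{div}A'$ are bounded, and $H_A-H_{A+A'}$ is infinitesimally $H_{A+A'}$-bounded. By the Kato–Rellich theorem, $A+A'$ is non-confining.

Let $\widetilde B=\mathrm d(A+A')$. Near the boundary, its $\mathrm dx_1\wedge\mathrm dr$ component is
$$B_0-\frac{k'}{1-t}\ge\frac1{t^2}\Big(1-\frac{4\sin^2(1/t)}{\ell}\Big).$$
Its orthogonal component has norm $|g'|/r$, where $1<r<3$. Hence the direction of $\widetilde B$ tends to $\mathrm dx_1\wedge\mathrm dr$ at the boundary, and
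$$t^4|\widetilde B|_{\rm sp}^2\ge1-\frac{8\sin^2(1/t)}{\ell}+\frac{9\sin^2(1/t)}{\ell}\ge1 .\qquad∎$$

## 5. The Pauli operator

For $H_A-B$, the field drops out of (3). We therefore pass from a deficiency vector $u$ to $Qu$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.

**Lemma 8.** Let $\Omega$ be bounded and open, let $k\in\{1,2\}$, and suppose $2B+\lambda\ge k^2d^{-2}+1$. If $(H_A+B+\lambda)v=0$ and $d^{k-1}v\in L^2$, then $v=0$.

*Proof.* The function $f=d^k\chi(d/\delta)$ satisfies
$$|\nabla f|^2\le k^2d^{-2}f^2+Cd^{2k-2}\mathbf 1_{\{d<2\delta\}} .$$
Insert it in (3) and let $\delta\to0$. ∎

The case $k=1$ is the estimate behind the Dirac threshold in [8]. It shows that $H_A+B$ is self-adjoint under the hypotheses of Theorem 2(b) or (c).

To treat $H_A-B$, fix a large $\lambda>0$ and let $u\in L^2$ solve $(Q^\dagger Q+\lambda)u=0$. Put $v=Qu$. Then
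$$Q^\dagger v=-\lambda u\in L^2,\qquad (H_A+B+\lambda)v=0 . \tag{13}$$
Identity (3) with $\kappa=-1$ gives $\|fv\|\le2\||\nabla f|u\|$. Taking $f=(d-\delta)_+$ and letting $\delta\to0$, we obtain
$$\int d^2|v|^2<\infty . \tag{14}$$
By (13), self-adjointness follows once we show $v=0$.

**Proof of Theorem 2(c).** Apply Lemma 8 with $k=2$, using (14). ∎

**Proof of Theorem 2(b), sufficiency.** Assume $\int_0^1t^2e^{2I}=\infty$. By Lemma 8 with $k=1$, it suffices to show that $v\in L^2$. We use a twisted estimate of Ohsawa–Takegoshi type [10].

Write $y=Q^\dagger v\in L^2$. From (1) and $2|\nabla_Av|^2=|Qv|^2+|y|^2$, we get
$$\Delta|v|^2=|Qv|^2+|y|^2+2B|v|^2-2\operatorname{Re}(\bar v\,Qy).$$
Integrating against $0\le\sigma\in C_c^\infty(\Omega)$ gives
$$\int(2B\sigma-\Delta\sigma)|v|^2\le\int\big(\sigma|y|^2+2|\nabla\sigma||y||v|\big).$$
This holds for every smooth potential and every smooth function $v$. Apply it to $A-\nabla^\perp\omega$ and $e^{-\omega}v$, where $\omega$ is smooth and real. By (2),
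$$\int e^{-2\omega}\big(2(B-\Delta\omega)\sigma-\Delta\sigma\big)|v|^2\le\int e^{-2\omega}\big(\sigma|y|^2+2|\nabla\sigma||y||v|\big). \tag{15}$$

With $h,\tau$ as in Section 4 and $0<\varepsilon<1/2$, choose
$$\omega=h(\tau)-h(\tau+\varepsilon)+\sqrt\tau,\qquad \sigma=\tau\chi(\tau/\delta).$$
Since $b\ge t^{-2}$, we have $-h'(t)\ge1/t-1$. Together with $h=I+O(1)$, this gives
$$e^{-2\omega}\le\frac{C\tau^2}{(\tau+\varepsilon)^2},\qquad e^{-2\omega}\le C_\varepsilon e^{-2I(\tau)} . \tag{16}$$
Here and below, $C$ is independent of $\varepsilon$ and $\delta$.

Near the boundary,
$$B-\Delta\omega\ge b(d+\varepsilon)+\tfrac14d^{-3/2}-Cd^{-1}.$$
So there is a compact $K\subset\Omega$, independent of $\varepsilon$, such that
$$2(B-\Delta\omega)\tau-\Delta\tau\ge\frac{2\tau}{(\tau+\varepsilon)^2}-C\,\mathbf 1_K . \tag{17}$$
For small $\delta$ we also have $|\nabla\sigma|\le C$ and
$$|\Delta\sigma-\chi(\tau/\delta)\Delta\tau|\le C\delta^{-1}\mathbf 1_{\{\delta<d<2\delta\}} .$$

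Since $I(\delta)-I(2\delta)$ is bounded, (16) shows that this last error contributes at most $C_\varepsilon E(\delta)$ to (15), where
$$E(\delta)=\delta^{-1}e^{-2I(\delta)}\int_{\delta<d<2\delta}|v|^2 .$$
By (14), the sum of $\delta^3e^{2I(\delta)}E(\delta)$ over dyadic $\delta$ is finite. By assumption, the sum of $\delta^3e^{2I(\delta)}$ is infinite. Hence $E(\delta)\to0$ along some sequence $\delta\to0$.

Put
$$S_\varepsilon=\int e^{-2\omega}\frac{\tau}{(\tau+\varepsilon)^2}|v|^2 ,$$
which is finite by (14) and (16). By Cauchy–Schwarz and the first bound in (16),
$$\int e^{-2\omega}|y||v|\le S_\varepsilon^{1/2}\Big(\int e^{-2\omega}\frac{(\tau+\varepsilon)^2}{\tau}|y|^2\Big)^{1/2}\le CS_\varepsilon^{1/2}\|y\| .$$
Let $\delta\to0$ in (15) along the chosen sequence, and use (17). This yields
$$2S_\varepsilon\le C\int_K|v|^2+C\|y\|^2+CS_\varepsilon^{1/2}\|y\| .$$
Thus $S_\varepsilon$ is bounded uniformly in $\varepsilon$. As $\varepsilon\to0$, we have $\omega\to\sqrt\tau$ pointwise. Fatou's lemma gives $\int|v|^2/\tau<\infty$, so $v\in L^2$.

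**Necessity.** Assume $\int_0^1t^2e^{2I}<\infty$. Take $\psi$ from (12) and put $A=\nabla^\perp\psi\in\mathcal A_b$. The function $v=e^\psi$ satisfies $Q^\dagger v=0$ and
$$\int\frac{|v|^2}{B}\le C\int\tau^2e^{2I(\tau)}<\infty .$$
We use Hörmander's duality argument [4]. By (1), $\|Q^\dagger f\|^2\ge2\int B|f|^2$ for $f\in C_c^\infty(\Omega)$. Hence $|\langle v,f\rangle|\le C\|Q^\dagger f\|$, and there is $u\in L^2$ with $Qu=v$. In particular $Q^\dagger Qu=0$.

If $H_A-B$ were self-adjoint, there would be $u_\nu\in C_c^\infty(\Omega)$ with $u_\nu\to u$ and $Q^\dagger Qu_\nu\to0$. Then $\|Qu_\nu\|\to0$, so $Qu=0$. This contradicts $Qu=e^\psi$. ∎

**Remark.** Theorem 1(iii) of [7] (arXiv version) states that the optimal logarithmic coefficient for the Pauli operator is $1/3$; the proof of that case is omitted there. Theorem 2(b) gives $1/2$. This can be checked directly for the radial field $B=d^{-2}(\frac32-\gamma/\ell)$. Its partial-wave potentials are $d^{-2}(\frac34-2\gamma/\ell+O(\ell^{-2}))$, while the critical potential in [6] is $d^{-2}(\frac34-1/\ell)$.

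## 6. Proof of Theorem 3

We insert thin horizontal walls of strong field, so that the horizontal velocity is almost conserved.

Let $X=\Omega\times\{|v|\le R\}$. Choose $\eta\in(0,1)$ so that $X\cap\{|v_1|<\eta\}$ has measure below $\varepsilon/2$. Put
$$T=\frac{2(\operatorname{diam}\Omega+2)}{\eta},\qquad \gamma=\frac{\eta}{4(1+RT)},\qquad M=2R+2 .$$

**The background field.** Choose a smooth $b_0\ge b$. Write $b_0=\sum_{k\ge1}b_k$ with $b_k\in C_c^\infty(S_k)$, where the $S_k\Subset\Omega$ form a locally finite family of open axis-parallel squares. Cut each $S_k$ into strips by finitely many horizontal segments. Choose all segments, over all $k$, at distinct heights.

On a strip of $S_k$ with lower edge at height $y$, set
$$F_k(x)=\int_y^{x_2}b_k(x_1,s)\,ds ,$$
and set $F_k=0$ outside $S_k$. If the strips are thin enough, $F_k$ has compact support in $S_k$ and $|F_k|+|\partial_1F_k|\le2^{-k}\gamma$.

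Enumerate the segments as $\Sigma_j=[p_j,q_j]\times\{y_j\}$. Off these segments, $F_0=\sum_{k\ge1}F_k$ is smooth and
$$\partial_2F_0=b_0,\qquad |F_0|+|\partial_1F_0|\le\gamma .$$

**The walls.** Choose an even $0\le\beta\in C_c^\infty(-1,1)$ with integral $2M$, and put
$$G(s)=\int_{-\infty}^s\beta-2M\,\mathbf 1_{\{s>0\}} .$$
Then $G$ is supported in $[-1,1]$, $|G|\le M$, and $|G(0\pm)|=M$.

Choose $\delta_j>0$ so small that the $3\delta_j$-neighbourhoods of the $\Sigma_j$ are disjoint, locally finite and relatively compact in $\Omega$. Let $\chi_j\in C_c^\infty((p_j-\delta_j,q_j+\delta_j);[0,1])$ equal $1$ on $[p_j,q_j]$. Define
$$B=b_0+\sum_j\frac{\chi_j(x_1)}{\delta_j}\,\beta\Big(\frac{x_2-y_j}{\delta_j}\Big),\qquad F=F_0+\sum_j\chi_j(x_1)\,G\Big(\frac{x_2-y_j}{\delta_j}\Big).$$
The field $B$ is smooth and $B\ge b$.

Let $W$ be the union of the rectangles $[p_j-\delta_j,q_j+\delta_j]\times[y_j-\delta_j,y_j+\delta_j]$. Call the closed discs of radius $2\delta_j$ about the endpoints of $\Sigma_j$ the *tips*. Off the segments and tips,
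$$\partial_2F=B,\qquad |\partial_1F|\le\gamma,\qquad |F|\le\gamma+M\,\mathbf 1_W . \tag{18}$$

**Exceptional trajectories.** Let $X_T\subset X$ be the set of initial data whose trajectories exist in $\Omega$ on $[0,T]$. The flow preserves speed and Lebesgue measure. So for measurable $E\subset\Omega$,
$$\int_{X_T}\big|\{t\in[0,T]:x(t)\in E\}\big|\le\pi R^2T\,|E| . \tag{19}$$

Take $\delta_j<RT/2$. A trajectory that meets a tip of $\Sigma_j$ spends time at least $\delta_j/R$ in the concentric disc of radius $3\delta_j$. By (19), the corresponding initial data have measure at most $C(R,T)\delta_j$. Also by (19), the data whose trajectories spend more than time $1/M$ in $W$ have measure at most $\pi R^2TM|W|$.

We can therefore choose the $\delta_j$ so that, outside a subset of $X_T$ of measure less than $\varepsilon$, every trajectory on $[0,T]$:

- starts outside $W$, with $|v_1(0)|\ge\eta$;
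- avoids all tips;
- spends time at most $1/M$ in $W$.

**No trajectory has these three properties.** Suppose one does, and put $P=v_1-F(x)$. Until the trajectory meets a segment, (18) gives
$$\dot P=Bv_2-v_1\partial_1F-v_2\partial_2F=-v_1\partial_1F .$$
Hence
$$|P(t)-v_1(0)|\le\gamma(1+RT)=\eta/4 ,$$
and in particular $|F(x(t))|\le2R+1$. On approaching a segment, however, $\liminf|F|\ge M-\gamma>2R+1$. So no segment is met, and the estimate on $P$ holds throughout $[0,T]$.

Since $\dot x_1=P+F$, we conclude that
$$|x_1(T)-x_1(0)|\ge T\eta-\frac{T\eta}4-T\gamma-1\ge\frac{T\eta}2-1>\operatorname{diam}\Omega ,$$
which is impossible.

Thus $|X_T|<\varepsilon$. Every other trajectory ceases to exist by time $T$. Its speed is constant, so it converges to a point of $\partial\Omega$. ∎
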